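# Exact intensity distribution for a source and a detector inside a disordered waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the distribution of the intensity created inside a thick disordered waveguide by an embedded point source. For broken time reversal symmetry the result is exact for all positions of the source and the detector and for any ratio of the sample length to the localization length. In the diffusive regime its logarithm is the stationary action of a hyperbolic triangle. We also obtain the log-normal tail at any length and a closed formula for an infinite waveguide. For media with time reversal symmetry, a saddle-point calculation shows that the intensity acquires an independent log-normal factor, which halves the exponent of the tail.

**1.** The field of a multiply scattered wave is a sum of many partial waves with unrelated phases. Its normalized intensity $\tilde I=I/\langle I\rangle$ is therefore expected to obey the Rayleigh law, $P=e^{-\tilde I}$. Interference between scattering paths makes bright spots much more frequent than this law predicts. In a waveguide the effect is controlled by the dimensionless conductance $g$. For the transmitted intensity the Rayleigh law gives way to $\exp(-2\sqrt{g\tilde I})$ [1,2]. For broken time reversal symmetry, van Langen, Brouwer and Beenakker [3] found the transmitted distribution at every $g$, using the solution of Rejaei [4].

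Mirlin, Pnini and Shapiro [5] (see also the review [6]) placed both the source and the detector inside the medium and found a log-normal tail. Their nonperturbative calculation has exponential accuracy. It requires $g\gg1$, broken time reversal symmetry, and two points that are either close to each other or close to opposite ends. Later work on the interior of waveguides has treated the mean intensity [7] and its correlations [8], while complete distributions have been obtained for chaotic cavities [9,10]. We are not aware of a calculation of the distribution for two interior points in general position.

In this paper we solve that problem for broken time reversal symmetry, with no restriction on $g$ or on the positions. The result is Eq. (19). We then extract its diffusive, far-tail and localized limits. Finally we treat media with time reversal symmetry, for $g\gg1$ and with exponential accuracy, and find that their statistics differ already in the leading deviation from the Rayleigh law.

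**2.** The waveguide has length $L$, two open ends and $N$ channels. The source is at depth $z_0$ and the detector at $z>z_0$. We measure lengths in units of the localization length $\xi=gL=N\ell$, where $\ell$ is the mean free path of the scaling theory:

$$t_1=\frac{z_0}{\xi},\qquad t_2=\frac{z-z_0}{\xi},\qquad t_3=\frac{L-z}{\xi},\qquad T=t_1+t_2+t_3=\frac1g .\tag{1}$$

We use the isotropic (Dorokhov–Mello–Pereyra–Kumar) model [11] in the thick-wire limit, $N\to\infty$ at fixed $t_i$. This is the regime of the one-dimensional $\sigma$-model [12]. As in Ref. [5], nonuniversal near-field corrections [13] are left out. The intensity is normalized as $I=|G_R(\mathbf r,\mathbf r_0)|^2/|\mathrm{Im}\langle G_R(\mathbf r,\mathbf r)\rangle|^2$.

A wave is a pair $\psi=(\psi_+,\psi_-)$ of $N$-component right- and left-moving amplitudes. Let the columns of the $2N\times N$ matrix $F=(F_+;F_-)$ be the solutions that are purely outgoing at the right end, where $F=(1;0)$. As functions of the distance $t$ from that end they obey the Itô equations

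$$dF_+=dB\,F_-+\tfrac N2F_+dt,\qquad dF_-=dB^\dagger F_++\tfrac N2F_-dt,\tag{2}$$

with $\langle dB_{ij}dB^*_{kl}\rangle=\delta_{ik}\delta_{jl}dt$. In addition, forward scattering rotates $F_\pm$ by independent random unitary matrices. A tilde will denote the corresponding quantities for the left end, with $+$ and $-$ interchanged.

By isotropy, the source and the detector couple to randomly oriented channel vectors. For $N\gg1$ their components may be taken Gaussian with unit variance, and then $|\mathrm{Im}\langle G_R\rangle|=N$. If the source emits $b_\pm$, the wave on its right depends only on $b_++rb_-$, where $r$ is the reflection matrix of the left part. This vector has covariance $1+rr^\dagger$.

Replacing that covariance by 2 is the same as adding a wave incident from the left lead with unit flux per channel. The mean density $|\psi|^2$ of the added wave is at most the equilibrium value $2N$, whereas the source creates a density of order $N^2$. We may therefore use a source that emits a single Gaussian vector $b$ of unit variance to the right, and double the intensity. Averaging over the detector vector, as in Ref. [2], gives

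$$\mathcal P(I)\equiv\int_I^\infty P(I')\,dI'=\big\langle e^{-I/2\rho(z)}\big\rangle,\qquad \rho(z)=|\psi(z)|^2/N^2 .\tag{3}$$

The wave is $\psi=F\beta$ on the right of the source and $\tilde\psi=\tilde F\alpha$ on its left, with $\psi-\tilde\psi=(b,0)$ at $z_0$. We impose this condition by a $\delta$-function and its Jacobian, as in the Kac–Rice formula. For any functional $\mathcal O$ of the wave,

$$\langle \mathcal O\rangle=\int d^{2N}\!\alpha\,d^{2N}\!\beta\,\Big\langle|\det(F,\tilde F)|^2\,\delta\big(F\beta-\tilde F\alpha-(b,0)\big)\,\mathcal O\Big\rangle .\tag{4}$$

Isotropy allows us to direct $\beta$ and $\alpha$ along the first channel. Their squared lengths $J,\tilde J$ are the outgoing fluxes, and $d^{2N}\beta=\pi^NJ^{N-1}dJ/(N-1)!$. Put

$$R=F_-^\dagger F_-=F_+^\dagger F_+-1,\qquad q=R_{11},\qquad p=1+q .$$

With unit vectors $e_\pm,\tilde e_\pm$ we have $\psi=\sqrt J(\sqrt p\,e_++\sqrt q\,e_-)$ and $\tilde\psi=\sqrt{\tilde J}(\sqrt{\tilde q}\,\tilde e_++\sqrt{\tilde p}\,\tilde e_-)$. The average over $\tilde e_\pm$ removes the angular part of the $\delta$-function and sets $\tilde e_-=e_-$.

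Write the exterior product of the columns of $F$ as $F_1\wedge\omega$. By adding multiples of $F_1$ to the other columns we make $\omega$ free of $e_-$, and we do the same for $\tilde\omega$. Since $\psi\wedge\tilde\psi=-\psi\wedge b$, Eq. (4) becomes

$$\langle \mathcal O\rangle=\int dJ\,d\tilde J\,\Big\langle\frac{\delta(Jq-\tilde J\tilde p)\,\delta(|\psi_+-b|^2-\tilde J\tilde q)}{(q\tilde q)^{N-1}}\,\frac q{\tilde J}\,|b\wedge\omega\wedge\tilde\omega|^2\,\mathcal O\Big\rangle .\tag{5}$$

We next average over the rotations that leave $\psi$ or $\tilde\psi$ fixed. By Schur's lemma, the coefficients of different basis monomials in $\omega$ are then uncorrelated. A monomial with $j$ left-moving factors has mean square coefficient $v_j$ if it contains $e_+$, and $u_j$ otherwise. Define $\tilde u_j,\tilde v_j$ likewise, with $j$ counting right-moving factors.

Because $\psi_+-\tilde\psi_+=b$, the projections of $e_+$ and $\tilde e_+$ orthogonal to $b$ lie along one unit vector $e_0$. Their squared lengths are $1-\epsilon$ and $1-\tilde\epsilon$, where $\epsilon=|e_+^\dagger b|^2/|b|^2$. A monomial of $\omega$ orthogonal to $b$ thus has weight $\epsilon u_j+(1-\epsilon)v_j$ if it contains $e_0$, and $u_j$ otherwise. There are $C_j^2$ complementary pairs of monomials, $C_j=\binom{N-1}{j}$. In a fraction $j/(N-1)$ of them $e_0$ belongs to $\tilde\omega$. Hence

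$$\overline{|b\wedge\omega\wedge\tilde\omega|^2}=|b|^2\sum_jC_j^2\Big\{\Big(1-\frac j{N-1}\Big)\big[\epsilon u_j+(1-\epsilon)v_j\big]\tilde u_j+\frac j{N-1}\,u_j\big[\tilde\epsilon\tilde u_j+(1-\tilde\epsilon)\tilde v_j\big]\Big\}.\tag{6}$$

The weights are encoded in two polynomials,

$$\chi(a)=\det(R+a),\qquad \chi_1(a)=\det(R'+a),\tag{7}$$

where $R'$ is $R$ without its first row and column. With $\bar a=1-a$ we have $R+a=aF_+^\dagger F_++\bar aF_-^\dagger F_-$. So $\chi$ and $\chi_1$ are Gram determinants, that is, weighted squared norms of $F_1\wedge\dots\wedge F_N$ and $F_2\wedge\dots\wedge F_N$.

By flux conservation, the columns $F_2,\dots,F_N$ project onto the plane $(e_+,e_-)$ along $\sqrt q\,e_++\sqrt p\,e_-$. This vector equals $-e_+/\sqrt q$ modulo $F_1$. It follows that

$$\chi=(q+a)U+a\bar a\,qV,\qquad\chi_1=U+q(q+\bar a)V,\tag{8}$$

where $U=\sum_jC_j^2u_ja^{N-1-j}\bar a^j$ and $V=\sum_jC_jC_{j+1}v_ja^{N-2-j}\bar a^j$. On the left the same relations hold with $qV$ replaced by $\tilde p\tilde V$, where $\tilde V=\sum_jC_jC_{j-1}\tilde v_ja^{N-1-j}\bar a^{j-1}$. Equations (4)–(8) are exact for every $N\ge2$.

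**3.** We now need the averages of $\chi$ and $\chi_1$ at fixed $q$. From Eq. (2), $R$ is a Markov process with drift $N(1+2R)$ and

$$dR_{ij}\,dR_{kl}=\big[R_{il}(1+R)_{kj}+(1+R)_{il}R_{kj}\big]dt .\tag{9}$$

In particular, $q$ has the generator $pq\,\partial_q^2+N(p+q)\partial_q$. For a principal minor of $R+a$ of size $M$, Itô's formula gives a drift equal to the operator

$$a\bar a\,\partial_a^2+(N-M+1)(\bar a-a)\partial_a+M(2N-M+1)\tag{10}$$

applied to that minor. Using $R(1+R)=(R+a)(R+\bar a)-a\bar a$ and the Schur complement formula, we also find

$$dq\,d\chi=2\big[(q+\bar a)\chi-a\bar a\chi_1\big]dt,\qquad dq\,d\chi_1=2\big[(q+a)\chi_1-\chi\big]dt .\tag{11}$$

The system is therefore closed.

Set $a=\cos^2(\vartheta/2)$ and $\mu=\cos\vartheta$, and introduce a spinor on the unit sphere $\mathbf n=(\vartheta,\varphi)$:

$$m_t(q,\mathbf n)=\big\langle\delta(q-R_{11})\,\big(\chi,\ \sqrt{a\bar a}\,e^{i\varphi}\chi_1\big)\big\rangle .$$

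Let $\mathbf l$ be the angular momentum, $\boldsymbol\sigma$ the Pauli matrices, $\nu=\boldsymbol\sigma\cdot\mathbf n$ and $x=1+2q$. Equations (9)–(11) give

$$\partial_tm=(\mathcal K+2\nu\partial_x)m,\qquad\mathcal K=(x^2-1)\partial_x^2-2(N-1)x\partial_x+N(N-1)-\mathbf l^2 .\tag{12}$$

This operator admits a Darboux factorization. Let $\Lambda=1+\boldsymbol\sigma\cdot\mathbf l$, and

$$\mathcal D=(x+\nu)\partial_x-N+\Lambda,\qquad \mathcal D'=(x-\nu)\partial_x-N+1-\Lambda .$$

From $\nu^2=1$, $\Lambda\nu=-\nu\Lambda$ and $\Lambda^2-\Lambda=\mathbf l^2$ we get

$$\mathcal D'\mathcal D=\mathcal K,\qquad\mathcal D\mathcal D'=\mathcal K+2\nu\partial_x .\tag{13}$$

The initial condition $R=0$ means $m_0=\frac12\delta(q)a^{N-1}(1+\nu)|\!\uparrow\rangle$. Direct differentiation shows that $m_0=\mathcal Df_0|\!\uparrow\rangle$, where $f_0=\Theta(q)(q+a)^{N-1}$, and that $\mathcal Kf_0=-N\delta(q)a^{N-1}$. Thus $m_t=\mathcal Df_t|\!\uparrow\rangle$ with the scalar function $f_t=e^{t\mathcal K}f_0$.

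The transpose of $\mathcal K$ has the regular eigenfunctions $h_k(q)P_l(\mu)$ with eigenvalues $-E$, where

$$h_k={}_2F_1(N+\tfrac12+ik,\,N+\tfrac12-ik;\,N+1;\,-q),\qquad E=k^2+(l+\tfrac12)^2 .$$

The expression for $\mathcal Kf_0$ then gives

$$\int dq\,da\;h_kP_l\,f_t=\frac{e^{-Et}}E\int_0^1Na^{N-1}P_l(2a-1)\,da .$$

We now let $N\to\infty$ at fixed $y=N/2q$, and write

$$(pq)^{-N/2}m_t\,dq=y^{-3/2}\Psi_t\,dy,\qquad(pq)^{-N/2}f_t\,dq=y^{-3/2}\Phi_t\,dy .\tag{14}$$

Then $\mathcal D\to\mathcal A$ and $\mathcal D'\to-\mathcal A^\dagger$, the adjoint being taken with the measure $dy/y$. Explicitly,

$$\mathcal A=-y\partial_y+\Lambda-\tfrac12+y\nu,\qquad H_0=\mathcal A^\dagger\mathcal A=-(y\partial_y)^2+y^2+\mathbf l^2+\tfrac14,\qquad H=\mathcal A\mathcal A^\dagger=H_0-2y\nu .\tag{15}$$

The Liouville operator in $H_0$ is a known large-dimension limit of radial hyperbolic diffusion [14].

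In the same limit, the integral over $a$ on the right-hand side above tends to 1, and $(pq)^{N/2}h_k\to(2y/\pi)^{1/2}K_{ik}(y)$. The constant follows from the large-$q$ asymptotics of ${}_2F_1$. Inverting the Kontorovich–Lebedev transform, we obtain

$$\Phi_t=\sqrt{\frac2{\pi^3}}\sum_{l=0}^\infty(2l+1)P_l(\mu)\int_0^\infty dk\,k\sinh(\pi k)K_{ik}(y)\frac{e^{-Et}}E,$$

$$\Psi_{t\uparrow}=\big(\tfrac12-y\partial_y+y\mu\big)\Phi_t,\qquad\Psi_{t\downarrow}=e^{i\varphi}(\partial_\vartheta+y\sin\vartheta)\Phi_t .\tag{16}$$

Propagation from the detector to the source is equally explicit:

$$e^{-tH}=1-\mathcal A\int_0^tds\,e^{-sH_0}\mathcal A^\dagger,$$

$$\langle y,\mathbf n|e^{-sH_0}|y',\mathbf n'\rangle=\sum_l\frac{2l+1}{2\pi^3}P_l(\mathbf n\cdot\mathbf n')\int_0^\infty dk\,k\sinh(\pi k)K_{ik}(y)K_{ik}(y')e^{-Es}.\tag{17}$$

Let $y'$ refer to the detector, and $y,\tilde y$ to the right and left sides of the source. We denote

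$$\Xi=\int d\mathbf n'\,\langle y,\mathbf n|e^{-t_2H}|y',\mathbf n'\rangle\,\Psi_{t_3}(y',\mathbf n'),\qquad\tilde\Psi=\Psi_{t_1}(\tilde y,\mathbf n),\qquad Y=y+\tilde y .$$

It remains to take the limit in Eqs. (5) and (6). Let $\rho=2Jq/N^2$ be the density at the source. Then $J=N\rho y$, $\tilde J=N\rho\tilde y$ and $\rho(z)=\rho y/y'$. The factors behave as follows.

(i) The first $\delta$-function turns $dJ\,d\tilde J\,q/\tilde J$ into $d\rho/\rho$.

(ii) Since $|b|^2/N\to1$, the second $\delta$-function fixes $\mathrm{Re}\,e_+^\dagger b=(\rho Y+1)/\sqrt{2\rho}$. Its average is $e^{-(\rho Y+1)^2/2\rho}/(N\sqrt{2\pi\rho})$. Under this constraint, $|b|^2\epsilon$ and $|b|^2\tilde\epsilon$ have the means $(\rho Y\pm1)^2/2\rho+\frac12$, respectively.

(iii) High harmonics in $a$ are damped by $e^{-Et}$, and the Bernstein coefficients of a polynomial of fixed degree tend to its values. At $\bar a=j/N$, Eq. (8) therefore gives $C_ju_j\to\chi/q$, $C_jv_j\to\bar a\chi_1/q^2$, $C_j\tilde u_j\to\tilde\chi/\tilde q$ and $C_j\tilde v_j\to a\tilde\chi_1/\tilde q^2$. Equation (6) becomes

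$$\frac N{q\tilde q}\int_0^1da\Big\{\Big[\frac{\rho Y^2+\rho^{-1}+1}2+\mu Y\Big]\chi\tilde\chi+2a\bar a\,(y\chi_1\tilde\chi+\tilde y\chi\tilde\chi_1)\Big\}.$$

(iv) The remaining power is $(q\tilde q)^{-N}\to e^{Y}(pq\,\tilde p\tilde q)^{-N/2}$, which matches Eq. (14).

Collecting these factors in Eq. (3), and setting $w=\sqrt{1+Iy'/y}$, we have

$$\mathcal P=\int\frac{d\rho\,dy\,d\tilde y\,dy'}{\sqrt{2\pi}\,(\rho y\tilde y)^{3/2}y'}\,e^{-\rho Y^2/2-w^2/2\rho}\int_{-1}^1\frac{d\mu}2\Big\{\frac{\rho Y^2+\rho^{-1}+1}2\,\Xi_\uparrow\tilde\Psi_\uparrow+y(\nu\Xi)_\uparrow\tilde\Psi_\uparrow+\tilde y\,\Xi_\uparrow(\nu\tilde\Psi)_\uparrow\Big\}.\tag{18}$$

The integral over $\rho$ is elementary, and we arrive at

$$\boxed{\ \mathcal P(I)=\int_0^\infty\frac{dy\,d\tilde y\,dy'}{(y\tilde y)^{3/2}y'}\int_{-1}^1\frac{d\mu}2\,\frac{e^{-wY}}w\Big\{\frac{(1+w^2)(1+wY)}{2w^2}\,\Xi_\uparrow\tilde\Psi_\uparrow+y(\nu\Xi)_\uparrow\tilde\Psi_\uparrow+\tilde y\,\Xi_\uparrow(\nu\tilde\Psi)_\uparrow\Big\}\ }\tag{19}$$

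Together with Eqs. (16) and (17), this gives the distribution for arbitrary $t_1,t_2,t_3$.

Equation (19) can be checked against the $\sigma$-model at $t_2=0$. We integrate Eq. (16) by parts, noting that $\Phi_t\simeq y^{1/2}$ for $y\to0$ because $f_t\simeq q^{N-1}$ for $q\to\infty$. This gives

$$\int\frac{dy}{y^{3/2}}e^{-\lambda y}\Psi_{t\uparrow}=W_t\equiv1-(\lambda-\mu)\sum_l(2l+1)P_l(\mu)\int_0^\infty dk\,k\tanh(\pi k)P_{ik-1/2}(\lambda)\frac{e^{-Et}}E,$$

$$\int\frac{dy}{y^{1/2}}e^{-\lambda y}(\nu\Psi_t)_\uparrow=\frac{(1-\lambda\mu)\partial_\lambda+(1-\mu^2)\partial_\mu}{\lambda-\mu}\,W_t .\tag{20}$$

The function $W_t(\lambda,\mu)$ is the heat kernel used in Refs. [3,4]. At $t_2=0$ we have $w=\lambda=\sqrt{1+I}$, and one more integration by parts, in $\mu$, reduces Eq. (19) to

$$\mathcal P(I)=-I\frac d{dI}\int_{-1}^1\frac{d\mu}{2\lambda}\,\frac{\lambda+\mu}{\lambda-\mu}\,W_{t_1}W_{t_3}.\tag{21}$$

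This is precisely the integrated form of Eq. (13) of Ref. [5], obtained there by supersymmetry for nearby points.

For any $t_2$, setting $I=0$ makes $w$ independent of $y'$, so that $\Xi$ integrates to $\Psi_{t_2+t_3}$. Equation (21) then gives $\mathcal P(0)=W_{t_1}(1,1)W_{t_2+t_3}(1,1)=1$. Since the weight in Eq. (4) is positive, this also shows that no probability is lost in the limit $N\to\infty$.

**4.** Consider now the diffusive regime, $T\ll1$. We write $e^{-tH}$ as a path integral over $u=-\ln y$, with the Lagrangian $\dot u^2/4+y^2$. The relevant $y$ are of order $g$, so the action is of order $g$. The sphere and the spin term $2y\nu$ affect only the prefactor: $\mathbf n$ stays near the pole, where all terms in Eq. (18) are positive.

Thus $\ln P\simeq-S(I)$, where $S$ is the minimum of

$$\frac{Iy'}{2\rho y}+\frac{(\rho Y-1)^2}{2\rho}+\int\Big(\frac{\dot u}2-y\Big)^2dt .\tag{22}$$

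The integral covers both sides of the source, each starting from its open end, where $y=\infty$. We have completed the square using a total derivative and fixed the constant by $\mathcal P(0)=1$. Before the square is completed, the action is a sum of $\int\dot u^2/4$ and exponentials of linear functions of $u$, $\ln\rho$ and $\ln I$. It is convex, and its stationary point is the unique minimum.

On segment $i$ the momentum $\Pi=\dot u/2$ obeys $\Pi^2-y^2=\kappa_i^2$, and $\partial_t^2y^{-1}=4\kappa_i^2y^{-1}$. Put

$$\theta_i=2\kappa_it_i,\qquad c_i=\cosh\theta_i,\qquad s_i=\sinh\theta_i,\qquad\alpha_i=\kappa_i/s_i .$$

The two outer segments end at $(y,\Pi)=\alpha_i(1,c_i)$, for $i=1,3$. Let $n=Iy'/2\rho y=dS/d\ln I$. Stationarity at the detector lowers $\Pi$ by $n$. At the source it requires $\rho Y=c_1$, $2n\rho=s_1^2$, and $\Pi=c_1y-n$ on the right side. Hence $y=I\alpha_3/s_1^2$ and $Y=2nc_1/s_1^2$.

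Matching these values across the middle segment, with $\Pi'=\alpha_3c_3-n$, leaves four equations:

$$\alpha_1s_1^2+I\alpha_3=2nc_1,\qquad\alpha_2^2s_2^2=\Pi'^2-\alpha_3^2,$$

$$\frac{s_1^2}I=c_2+\frac{\Pi'}{\alpha_2},\qquad\alpha_3c_1-\frac{ns_1^2}I=\alpha_2s_2^2+\Pi'c_2 .\tag{23}$$

Substitution shows that they are satisfied when

$$\frac{\alpha_1}{\alpha_2}=\frac{c_1s_3^2}I-c_3,\qquad\frac{\alpha_3}{\alpha_2}=\frac{c_3s_1^2}I-c_1,\qquad\frac{2n}{\alpha_2}=\frac{s_1^2s_3^2}I-I,\tag{24}$$

with $c_2$ given by the second formula below. The first two relations in Eq. (24) are the stationarity conditions of

$$S(I)=\operatorname*{stat}_{\theta_1,\theta_3}\ \sum_{i=1}^3\frac{\theta_i^2}{4t_i},\qquad c_2=c_1c_3-\frac12\Big(I+\frac{s_1^2s_3^2}I\Big).\tag{25}$$

The third relation says that this expression has the logarithmic derivative $n$. Since it vanishes at $I=0$, it equals the minimum of Eq. (22).

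The required branch is the continuation of

$$\theta_1^2\simeq I(1+t_2/t_3),\qquad\theta_3^2\simeq I(1+t_2/t_1),\qquad\theta_2^2\simeq-It_2^2/t_1t_3 .$$

It is the minimizer at small $I$, and hence at all $I$ by analyticity. The constraint in Eq. (25) is the cosine law for a hyperbolic triangle with an imaginary angle $\phi$, $e^{i\phi}=I/s_1s_3$. The result is symmetric under $t_1\leftrightarrow t_3$, as reciprocity demands, although our derivation treated the source and the detector quite differently.

For $t_2\to0$, Eq. (25) gives $S=(T/4t_1t_3)\,\mathrm{arsinh}^2\sqrt I$, the main result of Ref. [5]. For general positions, expansion about the small-$I$ solution gives $\langle I\rangle=4t_1t_3/T$ and

$$S=\tilde I-\frac{2\tilde I^2}{3\gamma}+\dots,\qquad\frac1\gamma=\frac12\Big[T+t_1+t_3-\frac{2(t_1^2+t_3^2)}T\Big].\tag{26}$$

This agrees with the diagrammatic $\gamma$ of Ref. [5] when $t_1$ or $t_2$ vanishes. The general expression in Eq. (6) of its preprint version is not symmetric under $t_1\leftrightarrow t_3$, and should be replaced by Eq. (26).

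For $t_1=t_3$ the side $\theta_2$ is imaginary, and it tends to $i\pi$ as $t_2\to\infty$. In that limit $I=(c_1-1)^2$. Since $\partial S/\partial(1/t_2)=\theta_2^2/4$, we obtain for all $I$

$$S=\frac2{t_1}\,\mathrm{arsinh}^2\big[(I/4)^{1/4}\big]-\zeta,\qquad0\le\zeta\le\frac{\pi^2}{4t_2}.\tag{27}$$

For points near opposite ends, this single formula joins the stretched-exponential and log-normal regimes that were found separately in Ref. [5].

The far tail does not require $g\gg1$, because $\ln I$ itself serves as the large parameter. The relevant $y$ are now exponentially small and $u$ diffuses freely. The spin and all power-law factors in Eq. (19) are subleading. The factor $e^{-wY}$ imposes the condition $2\min(u,\tilde u)-u+u'\ge\ln I$, under which we must minimize

$$\frac{\tilde u^2}{4t_1}+\frac{(u-u')^2}{4t_2}+\frac{u'^2}{4t_3}.$$

This is a convex problem, and its minimum lies on the ridge $u=\tilde u$. Indeed, at the minimum along the ridge, the Lagrange multiplier splits between the two branches of the constraint with the positive weights $(T\mp t_1\pm t_3)/2T$. On the ridge the action is that of a Brownian bridge conditioned on $u+u'=\ln I$. Therefore, at any length,

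$$\ln P\simeq-\frac{\ln^2I}{4\tau},\qquad\tau=t_1+t_3-\frac{(t_1-t_3)^2}T .\tag{28}$$

Finally, let both ends recede at fixed $t_2$. By Eq. (20), $W_t\to1$ as $t\to\infty$. The measure $y^{-3/2}\Psi_\uparrow dy$ thus concentrates at $y=0$ and becomes uniform on the sphere. The terms of Eq. (19) proportional to $y$ or $\tilde y$ drop out, and $H\to-\partial_u^2+\frac14$. The weight $y^{-3/2}dy=e^{u/2}du$ then makes $\delta=u-u'$ Gaussian, with mean $t_2$ and variance $2t_2$. For an infinite waveguide we obtain

$$\mathcal P(I)=\int_{-\infty}^\infty\frac{d\delta}{\sqrt{4\pi t_2}}\,e^{-(\delta-t_2)^2/4t_2}\,\frac{2+Ie^\delta}{2(1+Ie^\delta)^{3/2}} .\tag{29}$$

At $t_2=0$ this is the law of an off-diagonal resolvent element in the Gaussian unitary ensemble (cf. Ref. [15]). At every separation, the intensity is distributed as that variable times an independent log-normal factor.

**5.** We turn to media with time reversal symmetry. Here we have no exact solution. We assume $g\gg1$ and evaluate moments of order $n\sim g$ in the orthogonal $\sigma$-model [16] by the saddle-point method of Refs. [5,17]. As in those works, the saddle lies in the boson-boson sector, and the other variables contribute only to the prefactor.

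This sector is $O(2,2)/O(2)\times O(2)$, a product of two hyperbolic planes. At given $Q$, the local covariance of the four real bosonic fields is $M\otimes M'$, where $M$ and $M'$ are positive $2\times2$ matrices of unit determinant. In polar coordinates $(\theta,\phi)$ and $(\theta',\phi')$ the action is

$$\frac14\int dt\,\big(\dot\theta^2+\sinh^2\!\theta\,\dot\phi^2+\dot\theta'^2+\sinh^2\!\theta'\,\dot\phi'^2\big),$$

with $\theta=\theta'=0$ at both ends. The diffuson $M$ alone describes the unitary class, and $M'$ is the cooperon.

In terms of complex retarded and advanced fields, $I^n$ is the Gaussian average of $(n!)^{-2}(B_RB_A^*)^n_{\mathbf r}(B_R^*B_A)^n_{\mathbf r_0}$. The fields $B_R$ and $B_A^*$ are the components along $\mathbf v_+\otimes\mathbf v_+$ and $\mathbf v_+\otimes\mathbf v_-$, where $\mathbf v_\pm=(1,\pm i)/\sqrt2$. The combination $e^{i\eta}B_R+e^{-i\eta}B_A^*$ therefore has mean square

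$$2\sinh\theta\,e^{i\phi}\,\big[\cosh\theta'+\sinh\theta'\cos(\phi'+2\eta)\big].$$

Averaging its $2n$-th power over $\eta$ shows that the local average of $(B_RB_A^*)^n$ is $n!\,(\sinh\theta\,e^{i\phi})^nP_n(\cosh\theta')$. The same step at the source gives

$$\langle I^n\rangle\sim\Big\langle\big(\sinh\theta\,e^{i\phi}\big)_z^n\big(\sinh\theta\,e^{-i\phi}\big)_{z_0}^n\Big\rangle\,\Big\langle P_n(\cosh\theta'_z)\,P_n(\cosh\theta'_{z_0})\Big\rangle .\tag{30}$$

The first factor is the moment in the unitary class. Its saddle consists of three geodesic segments, which reproduces the triangle (25) by an independent route.

In the second factor, $P_n(\cosh\theta')\sim e^{n\theta'}$ up to a power of $n$. Angular motion only increases the action, so the saddle has $\dot\phi'=0$. The maximum of $n(\theta'_z+\theta'_{z_0})-\frac14\int\dot\theta'^2dt$ is $\tau n^2$, with the same $\tau$ as in Eq. (28). Thus

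$$\langle I^n\rangle_{\rm orth}\sim e^{\tau n^2}\langle I^n\rangle_{\rm unit}.\tag{31}$$

With exponential accuracy, time reversal symmetry multiplies the intensity by an independent log-normal variable whose logarithm has variance $2\tau$. Since $S$ is convex in $\ln I$, the Legendre transform of Eq. (31) gives

$$-\ln P_{\rm orth}(I)\simeq\min_\delta\Big[S(Ie^{-\delta})+\frac{\delta^2}{4\tau}\Big].\tag{32}$$

For nearby points this has the parametric form

$$I=\sinh^2\!\theta\;e^{2\theta\tanh\theta},\qquad-\ln P_{\rm orth}\simeq\frac T{4t_1t_3}\,\theta^2(1+\tanh^2\theta).\tag{33}$$

For general positions and $\sqrt g\ll\tilde I\ll g$, Eq. (32) gives

$$\ln P_{\rm orth}\simeq-\tilde I+\Big(\frac2{3\gamma}+\tau\Big)\tilde I^2 .$$

For nearby points the correction to the Rayleigh exponent is four times its unitary value. The far tail is $-\ln^2I/8\tau$, half of Eq. (28). A similar factor of two is known for the local density of states [6]. When both points approach the ends, $\tau\to0$, and we recover the insensitivity of the transmitted intensity to time reversal symmetry at leading order [3].

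These results have a simple interpretation. The variable $y$ is the ratio of the flux to the energy density, so it measures how easily the wave escapes. In the stretched-exponential regime $\theta_2\simeq i\pi$, and the density between the two points has the sinusoidal shape of the slowest diffusion mode. In the log-normal regime $y$ is exponentially small and the wave is trapped, in agreement with the picture of anomalously localized states proposed in Ref. [5].

The angle $\theta'$ measures the imbalance between the two quadratures of the local field. With time reversal symmetry, a bright spot can also be produced by turning the field partly into a standing wave. An outgoing wave has no such imbalance, which is why the factor (31) appears only for a source or a detector inside the medium.
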